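\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{a4wide}

\newtheorem{definition}{Definition}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\lk}{\mathsf{lk}}
\newcommand{\one}{\mathbf{1}}

\title{Retracts of Hypergraph Coloring Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{hypergraph, coloring complex, retract, wedge of spheres, diagonal arrangement}
\subjclass[2020]{05C65, 05C15, 05E45, 55P15}

\begin{document}

\begin{abstract}
Breuer, Dall and Kubitzke showed, by a machine computation of cup products, that the coloring complex of a uniform hypergraph can be connected without being homotopy equivalent to a wedge of spheres. We give a short proof by hand. If any two edges of a hypergraph meet, then an explicit formula retracts its coloring complex onto the complex generated by the complements of the edges. Applied to the projective plane, this yields a $3$-uniform example on six vertices, and both numbers are as small as possible. The same formula shows that the coloring complex in the original nine-vertex example retracts onto a torus.
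\end{abstract}

\maketitle

\section{Introduction}

Many questions about graph colorings can be translated into questions about simplicial complexes. One such translation is Steingr\'{\i}msson's coloring complex \cite{Steingrimsson}, whose face numbers determine the chromatic polynomial. Its topology is well understood. Jonsson \cite{Jonsson} proved that it is constructible, Hultman \cite{Hultman} that it is shellable, and Hersh and Swartz \cite{HS} that it has a convex ear decomposition. In particular, it has the homotopy type of a wedge of spheres.

Coloring complexes of hypergraphs were introduced by Long and Rundell \cite{LR}. Breuer, Dall and Kubitzke \cite{BDK} found that they lose most of the good properties of the graph case. Their paper culminates in the following result \cite[Example 23 and Proposition 24]{BDK}: \emph{there is a uniform hypergraph whose coloring complex is connected but not homotopy equivalent to a wedge of spheres.} The hypergraph they use is $5$-uniform and has nine vertices. It is modeled on a torus, and the proof consists of a computation in Sage of the cohomology groups and of a cup product.

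In this paper, we derive this result from a single formula. A point of the coloring complex is a real-valued coloring $x$ of the vertices with a monochromatic edge. If any two edges meet, then all monochromatic edges have the same color $c(x)$. Up to scaling, the map
\[
 (x_v)_{v}\ \longmapsto\ \bigl(|x_v-c(x)|\bigr)_{v}
\]
is then a retraction onto the simplicial complex whose facets are the complements of the edges. We choose the edges so that this complex is the real projective plane. The coloring complex then has torsion in its homology, which no wedge of spheres has. Apart from the homology of these spaces, the proof needs only that homology is a homotopy invariant functor.

The ingredients have precedents in the theory of subspace arrangements. Coloring complexes are links of diagonal arrangements, see \cite[Theorem 3.1]{HRW} and \cite[Theorem 6]{BDK}, and Kim \cite{Kim} studied these arrangements through the complements of the edges. The closest earlier work is that of Tril \cite{Tril}, who compares the complements of diagonal and coordinate arrangements when any two edges meet. The function $c$ occurs, in a different normalization, in \cite[Section 4]{Tril}. Moreover, in \cite[Example 3.4]{Tril} the Goresky--MacPherson formula is used to find $2$-torsion in the complement of the complex diagonal arrangement of the six-vertex projective plane. Thus the hypergraph we use is not new, and the torsion in its coloring complex could also be obtained from the intersection lattice and the wedge decomposition of Ziegler and \v{Z}ivaljevi\'c \cite{ZZ}. Our contribution is to replace all such machinery by the retraction above. Its last step, taking absolute values, is the familiar folding of the octahedralization of a complex onto that complex, cf.\ \cite{ADOS}.

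Section~\ref{sec:prelim} fixes the notation. In Section~\ref{sec:retraction} we describe the points of the coloring complex and construct the retraction (Proposition~\ref{prop:retract}). In Section~\ref{sec:homotopy} we check connectedness and complete the proof of the main result, Theorem~\ref{thm:main}. Section~\ref{sec:torus} is a supplement, not needed for that proof. There we return to the example of \cite{BDK} and obtain its cup product and cohomology groups by hand. It turns out that this one example is also neither Cohen--Macaulay nor partitionable. The enumerative bounds and the general wedge decomposition in \cite{BDK} are neither used nor reproved here.

\section{Basic definitions and preliminaries}\label{sec:prelim}

We begin with our conventions. Homology has integer coefficients unless stated otherwise, and $[n]=\{1,\ldots,n\}$.

\subsection{Simplicial complexes}

Let $V$ be a finite set and let $e_v$, for $v\in V$, be the unit vectors of $\RR^V$. We write $\one$ for the all-one vector, and for $y\neq 0$ we set $N(y)=y/\sum_{v}|y_v|$. The boundary of the standard simplex is
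\[
 S_V=\Bigl\{x\in\RR^V~:~\min_{v}x_v=0,\ \sum_{v}x_v=1\Bigr\}.
\]
Its \emph{barycentric subdivision} has a vertex $b_A=\frac{1}{\#A}\sum_{v\in A}e_v$ for each non-empty proper subset $A$ of $V$, and a simplex for each chain of such subsets.

A subspace $Y$ of a space $X$ is a \emph{retract} of $X$ if some continuous map $X\to Y$ is the identity on $Y$. In this case, by functoriality, $H_i(Y)$ embeds in $H_i(X)$ for every $i$, and the ring $H^*(Y)$ embeds in the ring $H^*(X)$.

\subsection{Hypergraphs}

A \emph{hypergraph} $H=(V,E)$ is a finite set $V$ together with a non-empty family $E$ of subsets of $V$, its \emph{edges}. As in \cite{BDK}, every edge must have at least two vertices, every vertex must lie in an edge, and no edge may contain another. We call $H$ \emph{$s$-uniform} if every edge has $s$ vertices, and \emph{intersecting} if any two edges have a common vertex. We denote by $K_H$ the simplicial complex whose facets are the sets $V\setminus F$ with $F\in E$.

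\section{The hypergraph coloring complex}\label{sec:retraction}

In this section, we realize the coloring complex and the complex $K_H$ in the same space and compare them.

\begin{definition}[\cite{LR,BDK}]
The \emph{coloring complex} $\Delta_H$ of a hypergraph $H=(V,E)$ has as its $(r-2)$-dimensional faces the ordered partitions $B_1|\cdots|B_r$ of $V$ into non-empty blocks in which some block contains an edge. One passes to smaller faces by merging adjacent blocks.
\end{definition}

If $H$ is $s$-uniform, then the blocks of a facet are one edge and $\#V-s$ singletons. Hence $\Delta_H$ is pure of dimension $\#V-s-1$.

\subsection{A geometric interpretation}

Identify $B_1|\cdots|B_r$ with the chain of sets $A_i=B_1\cup\cdots\cup B_i$, where $1\leq i\leq r-1$. Merging two adjacent blocks deletes one set from the chain. So $\Delta_H$ is a subcomplex of the barycentric subdivision of $S_V$. Let $X_H\subseteq S_V$ be its underlying space.

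\begin{lemma}\label{lem:points}
For every hypergraph $H=(V,E)$ we have
\[
 X_H=\{x\in S_V~:~x\text{ is constant on some edge of }H\}.
\]
\end{lemma}

\begin{proof}
Each $x\in S_V$ lies in the relative interior of a unique simplex $B_1|\cdots|B_r$ of the subdivision, so $x=\sum_{i=1}^{r-1}t_ib_{A_i}$ with all $t_i>0$. On $B_j$ it takes the value $\sum_{i=j}^{r-1}t_i/\#A_i$, which strictly decreases with $j$. Hence $x$ is constant on an edge if and only if that edge lies in one block.
\end{proof}

Placing each vertex $v$ of $K_H$ at $e_v$ realizes $K_H$ as the space
\[
 Y_H=\{x\in S_V~:~x\text{ vanishes on some edge of }H\}.
\]
By Lemma~\ref{lem:points}, we have $Y_H\subseteq X_H$.

\subsection{The retraction}

The following observation is the heart of the paper.

\begin{proposition}\label{prop:retract}
If $H$ is intersecting, then $Y_H$ is a retract of $X_H$.
\end{proposition}

\begin{proof}
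For $x\in X_H$, let $c(x)$ be the value of $x$ on an edge on which $x$ is constant. Any two such edges share a vertex, so $c$ is well defined. The finitely many closed sets $\{x\in S_V:x\text{ is constant on }F\}$, for $F\in E$, cover $X_H$, and on each of them $c$ is a coordinate function. Hence $c$ is continuous.

The vector $(|x_v-c(x)|)_{v\in V}$ is non-negative and vanishes on an edge. It is not zero, because $S_V$ contains no constant vector. Therefore
\[
 \rho(x)=N\bigl((|x_v-c(x)|)_{v\in V}\bigr)
\]
defines a continuous map $\rho:X_H\to Y_H$. If $x\in Y_H$, then $c(x)=0$ and so $\rho(x)=x$.
\end{proof}

\section{The homotopy type of the coloring complex}\label{sec:homotopy}

It remains to see when $\Delta_H$ is connected, and to choose $K_H$.

\subsection{Connectedness}

A full characterization is given in \cite[Proposition 21]{BDK}. The following sufficient condition is all we need.

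\begin{lemma}\label{lem:connected}
Suppose that $K_H$ is connected and that every edge of $H$ misses at least two vertices. Then $\Delta_H$ is connected.
\end{lemma}

\begin{proof}
Let $x\in X_H$ be constant on the edge $F$. Choose a vertex $u$ with $x_u=0$ and a vertex $w\notin F\cup\{u\}$. Every point of the segment from $x$ to $e_w$ vanishes at $u$ and is constant on $F$. So the segment lies in $X_H$, and it joins $x$ to the point $e_w$ of the connected space $Y_H$.
\end{proof}

\subsection{Wedges of spheres}

We now construct the hypergraph.

\begin{example}\label{ex:rp2}
Let $K$ be the six-vertex triangulation of the real projective plane, obtained by identifying antipodal points on the boundary of the icosahedron. Its triangles are listed in the first row of the table, and their complements in $[6]$ in the second.
\[
\begin{array}{c|cccccccccc}
K&123&134&145&156&126&235&346&245&356&246\\ \hline
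E&456&256&236&234&345&146&125&136&124&135
\end{array}
\]
Then $H=([6],E)$ is a $3$-uniform hypergraph with $K_H=K$. Two disjoint edges would be complementary, so each of them would occur in both rows. No triple does, and hence $H$ is intersecting.
\end{example}

This gives the result of Breuer, Dall and Kubitzke.

\begin{theorem}\label{thm:main}
There is a uniform hypergraph whose coloring complex is connected and not homotopy equivalent to a wedge of spheres. It can be chosen to be $3$-uniform with six vertices.
\end{theorem}

\begin{proof}
Let $H$ be as in Example~\ref{ex:rp2}. By Lemma~\ref{lem:connected}, $\Delta_H$ is connected. By Proposition~\ref{prop:retract}, the group $H_1(\RR P^2)=\ZZ/2\ZZ$ embeds in $H_1(\Delta_H)$. The homology of a wedge of spheres, of any dimensions, is torsion-free.
\end{proof}

\begin{remark}
Let $s\geq 3$, and add the same $s-3$ new vertices to every edge in Example~\ref{ex:rp2}. This does not change $K_H$, so the proof gives an $s$-uniform example on $s+3$ vertices. This is best possible. With fewer vertices $\Delta_H$ has dimension at most $1$, and a connected graph is homotopy equivalent to a wedge of circles. For $s=2$ there is no example at all, since coloring complexes of graphs are homotopy equivalent to wedges of spheres \cite{Jonsson}.
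\end{remark}

\section{The nine-vertex example}\label{sec:torus}

In this section, we recover by hand the facts that were found by computer in \cite[Example 23]{BDK}.

\subsection{The cup product}

Arrange the numbers $1,\ldots,9$ row by row in a $3\times3$ grid. The hypergraph of \cite{BDK}, which we call $T$, has the edges
\[
 12347,\ 12358,\ 12369,\ 14567,\ 24568,\ 34569,\ 14789,\ 25789,\ 36789.
\]
These are the unions of a row and a column, so $T$ is intersecting.

\begin{proposition}\label{prop:torus}
The space $Y_T$ deformation retracts onto a torus. The complex $\Delta_T$ is connected and retracts onto this torus. In particular, two classes in $H^1(\Delta_T)$ have a non-zero cup product in $H^2(\Delta_T)$.
\end{proposition}

\begin{proof}
The points of $Y_T$ are the non-negative $3\times 3$ matrices with total sum $1$ that have a zero row and a zero column. Let $C=S_{[3]}$, which is a circle. Row sums and column sums define a map $\mu:Y_T\to C\times C$. The map $\iota:C\times C\to Y_T$ given by $\iota(p,q)=(p_iq_j)_{i,j}$ satisfies $\mu\circ\iota=\mathrm{id}$, so it embeds the torus. Every zero row or column of $x\in Y_T$ is also zero in $\iota(\mu(x))$. Hence the segment between these two matrices lies in $Y_T$, and moving along it is a deformation retraction onto $\iota(C\times C)$.

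The second assertion now follows from Lemma~\ref{lem:connected} and Proposition~\ref{prop:retract}. The third holds because the cohomology ring of the torus embeds in that of $\Delta_T$.
\end{proof}

\subsection{The homology groups}

Omitting the absolute values from the retraction gives a homeomorphism of $X_H$ with the octahedralization of $K_H$. The homology of the latter is known, as a special case of the formula for inflated complexes in \cite{BWW}. See also \cite[Proposition 3.2]{Tril} for the analogous formula for arrangement complements. We include a direct proof. Recall that $\lk_K(\sigma)=\{\tau:\sigma\cap\tau=\emptyset,\ \sigma\cup\tau\in K\}$ and that $\widetilde H_{-1}(\{\emptyset\})=\ZZ$.

\begin{proposition}\label{prop:homology}
If $H$ is intersecting, then for all $i$
\[
 \widetilde H_i(\Delta_H)\cong\bigoplus_{\sigma\in K_H}\widetilde H_{i-\#\sigma}\bigl(\lk_{K_H}(\sigma)\bigr),
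\]
where the sum includes the empty face.
\end{proposition}

\begin{proof}
Let $O$ be the set of all $y\in\RR^V$ with $\sum_v|y_v|=1$ that vanish on some edge. The continuous maps
\[
 X_H\to O,\quad x\mapsto N\bigl(x-c(x)\one\bigr),\qquad\text{and}\qquad
 O\to X_H,\quad y\mapsto N\bigl(y-(\min_v y_v)\one\bigr),
\]
are mutually inverse. Indeed, either composite sends a vector $z$ to $az+b\one$ with $a>0$. Comparing minima in $X_H$, or values on an edge where $z$ vanishes in $O$, gives $b=0$. The normalization then gives $a=1$.

The space $O$ is a subcomplex of the boundary of the cross-polytope with vertices $v^{\pm}=\pm e_v$. Its faces are the faces of $K_H$ with a sign chosen at each vertex. Order $V$ and write oriented simplices as exterior products of vertices. The boundary map of the augmented chain complex of $O$ is then given by $\partial v^{\pm}=1$ and the graded Leibniz rule. Put $w_v=v^--v^+$, so that $\partial w_v=0$. Replacing the basis $v^+,v^-$ by $v^+,w_v$ for each $v$ shows that the products
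\[
 w_\sigma\wedge\tau^+=\bigwedge_{v\in\sigma}w_v\wedge\bigwedge_{v\in\tau}v^+,
 \qquad \sigma\in K_H,\quad \tau\in\lk_{K_H}(\sigma),
\]
form a $\ZZ$-basis of this chain complex. We have $\partial(w_\sigma\wedge\tau^+)=(-1)^{\#\sigma}w_\sigma\wedge\partial\tau^+$. So, up to signs, the complex is the direct sum over $\sigma$ of the augmented chain complexes of the links, shifted by $\#\sigma$.
\end{proof}

\begin{example}\label{ex:groups}
The facets of $K_T$ are the nine $2\times 2$ subgrids. The faces contribute to the sum in Proposition~\ref{prop:homology} as follows.
\begin{itemize}
\item[(i)] The link of the empty face is $K_T$. By Proposition~\ref{prop:torus}, it contributes $\ZZ^2$ in degree $1$ and $\ZZ$ in degree $2$.
\item[(ii)] The link of the cell $(1,1)$ consists of the triangles $\{(i,1),(1,j),(i,j)\}$ with $i,j\in\{2,3\}$. Each such $(i,j)$ lies in only one triangle, so the link collapses to a $4$-cycle. By symmetry, each of the $9$ cells contributes $\ZZ$ in degree $2$.
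\item[(iii)] The link of two cells in a common row or column consists of two disjoint segments. Each of these $18$ faces contributes $\ZZ$ in degree $2$.
\item[(iv)] Every other face meets two rows and two columns, so it lies in a unique facet. Its link is contractible unless it is that facet. Each of the $9$ facets contributes $\ZZ$ in degree $3$.
\end{itemize}
\end{example}

We collect the outcome in a final statement.

\begin{corollary}
The reduced cohomology groups of $\Delta_T$ in degrees $0,1,2,3$ are $0$, $\ZZ^2$, $\ZZ^{28}$ and $\ZZ^9$. The complex $\Delta_T$ is not Cohen--Macaulay over any field, its $h$-vector has a negative entry, and it is not partitionable.
\end{corollary}

\begin{proof}
By Example~\ref{ex:groups}, these are the reduced homology groups. They are free, so they agree with the reduced cohomology groups. By Reisner's criterion \cite[Chapter II]{Stanley}, a complex that is Cohen--Macaulay over a field $k$ has no reduced homology over $k$ below its dimension. But $\Delta_T$ has dimension $3$ and $H_1(\Delta_T;k)=k^2$.

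For a $3$-dimensional complex, $h_4$ is the negative of the reduced Euler characteristic. Hence $h_4(\Delta_T)=2-28+9=-17$. A pure partitionable complex has a non-negative $h$-vector \cite[Proposition III.2.3]{Stanley}, so $\Delta_T$ is not partitionable.
\end{proof}

\end{document}
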